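# A short proof of the Chen–Yang volume conjecture for long integral fillings of fundamental shadow links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shen's asymptotic formula for the Reshetikhin–Turaev invariants of long integral fillings of a fundamental shadow link complement. At half-integer colors, the $q$-Pfaff–Saalschütz identity shows that the surgery sum cancels up to negligible boundary terms. We subtract this auxiliary sum from the true one. The difference is a contour integral to which Laplace's method applies directly.

## 1. Introduction

Let $N$ be a fundamental shadow link complement with $c$ blocks and $k$ boundary tori. Fix meridians $\mu_j$, longitudes $\lambda_j$ and mutation integers $\iota_j$ as in [WY1, §2.4]. For $\mathbf p\in\mathbb Z^k$, let $M$ be the filling along the slopes $p_j\mu_j+\lambda_j$, and put $P_j=p_j+\iota_j/2$.

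For odd $r$, let $Z_r(M)$ be the $SO(3)$ Reshetikhin–Turaev invariant at $q=e^{2\pi i/r}$, normalized as in [WY1]. The $SO(3)$ Turaev–Viro invariant is $TV_r(M)=|Z_r(M)|^2$. For hyperbolic $M$, let $\mathcal T_M$ be the adjoint twisted Reidemeister torsion, normalized as in [WY2].

**Theorem (Shen [S]).** *There is $P_0=P_0(N)$ such that, for every fixed $\mathbf p$ with $\min_j|P_j|>P_0$, the manifold $M$ is hyperbolic and*
$$|Z_r(M)|=\frac{e^{r\operatorname{Vol}(M)/4\pi}}{\sqrt{|\mathcal T_M|}}\,\bigl(1+O(r^{-1})\bigr)$$
*as $r\to\infty$ through odd integers. In particular $\frac{2\pi}{r}\log TV_r(M)\to\operatorname{Vol}(M)$. More precisely, there is a complete asymptotic expansion*
$$Z_r(M)\sim e^{\pi i dr/4}\,e^{r(\operatorname{Vol}(M)+i\operatorname{CS}(M))/4\pi}\sum_{n\ge0}C_nr^{-n},\qquad d\in\mathbb Z,\quad |C_0|=|\mathcal T_M|^{-1/2}.\tag{1}$$
*If the core curves, with holonomies lifted to $g_j\in SL_2(\mathbb C)$, carry fixed even colors $m_j$, then the invariant is multiplied by $\prod_j\operatorname{tr}\operatorname{Sym}^{m_j}(g_j)+O(r^{-1})$.*

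### Previous results

The conjecture is due to Chen and Yang [CY]. It was proved for fillings of the figure-eight knot in [O, WY3], and for $N$ itself in [BDKY]. Pandey and Wong [PW] treated long fillings of $N$ with cone angles below $\pi$.

At the smooth angle $2\pi$, Poisson summation produces Fourier modes of frequency zero whose saddle values exceed the expected growth rate. These modes must be shown to cancel. Chen and Murakami [CM] conjectured a symmetry of the $6j$-symbol, under reflection $a\mapsto r-2-a$ of a single color, that would explain this.

Two proofs are known.

- Shen [S] proves the symmetry up to an exponentially small error. He compares the $6j$-symbol to all orders with the exactly symmetric $b$-$6j$ symbol, proves Gevrey remainder bounds, and truncates optimally. He then estimates the infinitely many remaining Fourier modes.
- Meng, Wu, Yang and Yang [MWYY] independently obtained the asymptotic formula for fillings of volume close to $\operatorname{Vol}(N)$, together with a version for cone manifolds. They also use $b$-$6j$ symbols and Gevrey estimates, with a truncated Borel–Laplace transform.

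Meng, Wu and Yang [MWY] later found exact formulas for reflecting one color of an admissible six-tuple, and applied them to one-edge manifolds. The reflected tuple is no longer admissible, so those formulas do not directly iterate over the several edges that a link component may occupy in one block.

### What is new

The proof is new, and it does not need the reflection symmetry at the actual colors.

1. We reflect only at *half-integer* colors, which do not occur in the invariant. There the symmetry is a shift of index in a finite sum of positive terms (Lemma 3). The other five colors need not be integers, so the argument iterates.
2. It follows that the surgery sum over half-integer colors is negligible. Subtracting it from the true sum leaves one contour integral whose kernel decays away from the real axis (Section 6).
3. We give a short proof that noncentral terms are exponentially smaller (Lemma 1), replacing the case analysis of [BDKY] on which both earlier proofs rely.

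Thus $b$-$6j$ symbols, Gevrey estimates and the comparison of Fourier modes all disappear. No result of [S], [MWYY] or [MWY] is used.

Several ideas are borrowed. Adding auxiliary terms to remove bad Fourier modes appears in [MWYY, MWY]. The centered coordinates, the sign count and the discriminant argument in Lemma 2 follow [S], which also uses residue kernels for one-variable sums. The Gram determinant in Lemma 2 was found in [CM]. Using Saalschütz's identity twice is a classical route to the Whipple and Sears transformations.

## 2. Notation and quoted facts

Put $h=2\pi/r$, $\epsilon=(-1)^{(r-1)/2}$, $\{z\}=2\sin hz$, $[n]=\{n\}/\{1\}$ and $[n]!=[1]\cdots[n]$. The Lobachevsky function $\Lambda(t)=-\int_0^t\log|2\sin s|\,ds$ is odd and $\pi$-periodic, and $v_8=8\Lambda(\pi/4)=3.6638\ldots$.

For colors $a_1,\dots,a_6$, let $T_1,\dots,T_4$ be the half-sums over the triples $123,156,246,345$. Let $Q_1,Q_2,Q_3$ be the half-sums over $1245,1346,2356$, and put $Q_4=r-2$. The indices $f,g$ run from $1$ to $4$. A six-tuple of even integers in $[0,r-3]$ is *admissible* if $T_f\le Q_g$ for all $f,g$. Its $6j$-symbol is
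$$\tau(a)=i^{-\sum a_j}\prod_f\Delta_f\sum_{z=\max T_f}^{\min Q_g}\frac{(-1)^z[z+1]!}{\prod_f[z-T_f]!\prod_{g\le3}[Q_g-z]!},\qquad \Delta_f=\sqrt{\frac{\prod_{j\in f}[T_f-a_j]!}{[T_f+1]!}}.$$
Here $j\in f$ runs over the $f$th triple, and the root is the principal one.

Let $G(\theta)$ be the symmetric $4\times4$ matrix with diagonal entries $1$ and
$$(G_{12},G_{13},G_{23},G_{34},G_{24},G_{14})=-(\cos\theta_1,\dots,\cos\theta_6).$$
For a vector $x$ indexed by the link components, $x^b$ denotes the induced six-tuple on block $b$. Its entries may repeat.

We quote six published facts. None concerns cancellation in the surgery sum.

**(F1) Surgery formula** [WY1, §2.1 and Proposition 2.6]. Summing over the colorings $a\in\{0,2,\dots,r-3\}^k$ that are admissible on every block,
$$Z_r(M)=\kappa_r^{-\sigma}\Bigl(\frac2{\sqrt r}\Bigr)^k\sum_a\prod_j\sin\bigl(h(a_j+1)\bigr)\,(-1)^{\iota_ja_j/2}e^{ihP_ja_j(a_j+2)/2}\prod_b\frac{\sqrt r}{\{1\}}\tau(a^b).$$
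Here $\kappa_r=e^{-\pi i((r+1)/4+3/r)}$, and the integer $\sigma$ is independent of $r$. An even color $m_j$ on the $j$th core, taken as a zero-framed meridian, replaces $\sin(h(a_j+1))$ by $\sin(h(a_j+1)(m_j+1))$.

**(F2) Factorials** [BDKY, Lemma 3.1]. Put $H(n)=\prod_{l=1}^n|\{l\}|$. Then $\log H(n)=-\Lambda(hn)/h+O(\log r)$, uniformly for $0\le n<r$.

**(F3) Costantino's theorem** ([C]; [BDKY, Appendix]; [WY1, Theorem 2.4]). Six positive numbers whose sum over each of the four triples is less than $\pi$ are the dihedral angles of a truncated hyperideal tetrahedron [BB]. If the numbers $|ha_j-\pi|$ converge to these angles along admissible tuples, then $h\log|\tau(a)|$ converges to its volume.

**(F4) Dehn filling.** Hyperbolic structures on $N$ near the complete one are parametrized by the logarithmic meridian holonomies $u_j=2ix_j$. The logarithmic longitude holonomies $v_j$ are holomorphic in $u$. For small positive $x$, the structure is built from doubled tetrahedra with dihedral angles $x^b$, and $v_j=-\ell_j+i\iota_jx_j$. Here $\ell_j$ is the total length of the edges forming component $j$ [WY1, §2.4].

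A sufficiently small solution of the equations $p_ju_j+v_j=2\pi i$ gives the hyperbolic structure of $M$ [T, NZ]. Define $\Psi$ by $\partial\Psi/\partial u_j=v_j/2$ and $\Psi(0)/i=2cv_8-\frac{i\pi^2}2\sum\iota_j$. At the solution, by [NZ, Y] in the form of [WY1, §§2.2, 2.4], and by [WY2, Theorem 1.4],
$$\operatorname{Vol}(M)+i\operatorname{CS}(M)\equiv\frac{\Psi}{i}-\sum_j\frac{u_jv_j}{4i}-\frac\pi2\sum_ju_j\pmod{i\pi^2\mathbb Z},\tag{2}$$
$$\mathcal T_M=\pm2^{3c-2k}\det\Bigl(\frac{\partial(p_ju_j+v_j)}{\partial u_l}\Bigr)\prod_b\sqrt{\det G(x^b)}\,\prod_j\frac1{\sinh^2(u_j/2)}.\tag{3}$$

**(F5) The $q$-Pfaff–Saalschütz identity.** Put $(z)_l=\{z\}\{z+1\}\cdots\{z+l-1\}$. For integers $0\le l\le n<r/2$, put $\binom nl_h=\frac{(1)_n}{(1)_l(1)_{n-l}}>0$. For all $X,X',Y$,
$$\sum_{l=0}^n\binom nl_h(X)_l(X')_l(Y+l)_{n-l}(Y-X-X')_{n-l}=(Y-X)_n(Y-X')_n.$$
This is [GR, (1.7.2)] in base $e^{2ih}$, with denominators cleared.

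**(F6) Laplace's method** [H, Theorem 7.7.5]. Let $I$ be a compact box in a translate of $\mathbb R^n$ in $\mathbb C^n$. Let $S$ and $\psi_h$ be holomorphic near $I$, with $\psi_h\sim\psi_0+\psi_1h+\cdots$ uniformly there. Suppose that $\operatorname{Re}S''$ is negative definite on $I$ and that $S$ has a critical point $x^*$ in the interior of $I$. Then
$$\int_I\psi_he^{S/h}dx\sim\frac{(2\pi h)^{n/2}e^{S(x^*)/h}}{\sqrt{\det(-S''(x^*))}}\bigl(\psi_0(x^*)+c_1h+c_2h^2+\cdots\bigr).$$
The expansion is locally uniform in parameters, and is unchanged if the faces of $I$ move by $O(h)$.

## 3. The largest Racah terms

Put $A_f=z-T_f$ and $B_g=Q_g-z$. These eight numbers sum to $r-2$. Since $H(n)H(r-1-n)=r$, the $z$th term of $\frac{\sqrt r}{\{1\}}\tau(a)$ has absolute value $r^{-1/2}K$, where
$$K=\frac{\prod_{f,g}H(A_f+B_g)^{1/2}}{\prod_fH(A_f)\prod_gH(B_g)}.\tag{4}$$

We use the coordinates
$$\theta_j=h(a_j+1)-\pi,\qquad w=hz+\tfrac74(h-\pi),$$
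and write $W=h\mathbb Z+\frac74(h-\pi)$ for the set of values of $w$. Let $t_f,q_g$ be the half-sums of the $\theta_j$ corresponding to $T_f,Q_g$, with $q_4=0$. Define
$$\alpha_f=h(A_f+\tfrac14)=\tfrac\pi4+w-t_f,\qquad \beta_g=h(B_g+\tfrac14)=\tfrac\pi4-w+q_g,\qquad \gamma_{fg}=\alpha_f+\beta_g.$$
The eight angles $\alpha_f,\beta_g$ sum to $2\pi$ and determine $(\theta,w)$. So the set $\Sigma$ on which they are all nonnegative is a compact simplex. By (F2), uniformly over all terms,
$$\log K=\frac{V(\theta,w)}h+O(\log r),\qquad V=\sum_f\Lambda(\alpha_f)+\sum_g\Lambda(\beta_g)-\frac12\sum_{f,g}\Lambda(\gamma_{fg}).\tag{5}$$

The sixteen numbers $\gamma_{fg}-\pi/2=q_g-t_f$ are the signed half-sums of $\theta$ over the four triples, with an odd number of minus signs. Hence all $\gamma_{fg}$ lie in $[0,\pi]$ exactly on the polytope
$$D=\Bigl\{\theta\in\mathbb R^6:\ \sum_{j\in f}|\theta_j|\le\pi\text{ for all }f\Bigr\}.$$

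For admissible colors in the interior of $D$, we have $A_f+B_g<(r-1)/2$. Every factorial in $\tau$ then has argument below $r/2$ and is positive, except for $[z+1]!$ and $[T_f+1]!$. For $r/2<n<r$, the sign of $[n]!$ is $(-1)^n\epsilon$. Therefore
$$\text{each Racah summand has sign }-\epsilon,\qquad \Delta_f^2\text{ has sign }-\epsilon(-1)^{T_f}.\tag{6}$$

**Lemma 1.** *For $\theta\in D$ put $\phi(\theta)=\max\{V(\theta,w):(\theta,w)\in\Sigma\}$.*

*(a) The function $\phi$ is even in each variable. At interior points of $D$ with no zero coordinate, it is the volume of the tetrahedron with dihedral angles $|\theta_j|$.*

*(b) We have $V(0,0)=v_8$, and $V<v_8$ at every other point of $\Sigma$.*

*Proof.* (a) Approximate such an interior point by admissible tuples. By (6) their Racah sums have no cancellation, so (5) gives $h\log|\tau|\to\phi(\theta)$. Now apply (F3). Evenness on all of $D$ follows by continuity.

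(b) For $0\le\gamma\le\pi$ and real $t$,
$$\Lambda(\gamma/2+t)+\Lambda(\gamma/2-t)\le2\Lambda(\gamma/2),\tag{7}$$
strictly if $0<\gamma<\pi$ and $t\notin\pi\mathbb Z$. Indeed, the left side is even and $\pi$-periodic in $t$. It decreases on $[0,\pi/2]$ because $\sin^2(\gamma/2+t)-\sin^2(\gamma/2-t)=\sin\gamma\sin2t$.

Write $V=\frac14\sum_{f,g}[\Lambda(\alpha_f)+\Lambda(\beta_g)-2\Lambda(\gamma_{fg})]$. For any $\bar\gamma_{fg}\in[0,\pi]$ congruent to $\gamma_{fg}$ modulo $\pi$, (7) gives
$$V\le\frac12\sum_{f,g}\bigl[\Lambda(\bar\gamma_{fg}/2)-\Lambda(\bar\gamma_{fg})\bigr].\tag{8}$$

*Case $\theta\in D$.* Replacing $\theta$ by $-\theta$ replaces $\gamma_{fg}$ by $\pi-\gamma_{fg}$. By (a), (8) and (7),
$$\phi(\theta)=\frac{\phi(\theta)+\phi(-\theta)}2\le\frac14\sum_{f,g}\Bigl[\Lambda\Bigl(\frac{\gamma_{fg}}2\Bigr)+\Lambda\Bigl(\frac{\pi-\gamma_{fg}}2\Bigr)\Bigr]\le v_8.$$
Equality forces all $\gamma_{fg}=\pi/2$, that is, $\theta=0$. By (7) again, $V(0,w)=4\Lambda(\frac\pi4+w)+4\Lambda(\frac\pi4-w)<v_8$ for $0<|w|\le\pi/4$.

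*Case $\theta\notin D$.* Some $\gamma_{fg}$ exceeds $\pi$, and $\sum\gamma_{fg}=8\pi$, so $\sum\bar\gamma_{fg}\le7\pi$. For $\gamma=4s\in(0,\pi]$, concavity of the logarithm gives
$$\Lambda(\gamma/2)-\Lambda(\gamma)=\int_{\gamma/2}^\gamma\log(2\sin t)\,dt\le\frac\gamma2\log\Bigl(2\sin3s\cdot\frac{\sin s}s\Bigr)\le\frac\gamma2\log1.94.$$
The last step holds because $\sin3s<0.97$ for $s\le0.44$, and $(\sin s)/s<0.97$ for $s\ge0.44$. By (8), $V\le\frac{7\pi}4\log1.94<3.65<v_8$. ∎

## 4. Complex colors

Continue $\Lambda$ holomorphically from $(0,\pi)$ to the strip $0<\operatorname{Re}t<\pi$. Following Nörlund's solution of difference equations, put
$$\Lambda_h(t)=\int_{\mathbb R}\Lambda(t+ihs)\,\frac{\pi\,ds}{2\cosh^2\pi s}.$$
The weight is an even probability density, and $\Lambda''=-\cot$ and its derivatives are bounded on closed substrips. So Taylor's formula gives a locally uniform expansion of $\Lambda_h$ in powers of $h$, beginning $\Lambda_h=\Lambda+O(h^2)$.

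Apply the residue theorem to $\Lambda(t+hs)/\sin^2\pi s$ on the strip $|\operatorname{Re}s|\le\frac12$. It gives
$$\Lambda_h(t+h/2)-\Lambda_h(t-h/2)=h\Lambda'(t)=-h\log(2\sin t).$$
Thus $H$ extends to $-\frac12<\operatorname{Re}z<\frac{r-1}2$ as a positive constant times $\exp(-\Lambda_h(hz+h/2)/h)$. The extension is holomorphic, is positive for real $z$, and satisfies $H(z)=\{z\}H(z-1)$.

The constant cancels in (4). So (4) defines a holomorphic function $K(\theta,w)$ on a fixed complex neighborhood of the origin, and uniformly there
$$K\sim e^{V/h}\bigl((\mathsf A\mathsf B)^{-1/4}+K_1h+\cdots\bigr),\qquad \mathsf A=\prod_f2\sin\alpha_f,\quad\mathsf B=\prod_g2\sin\beta_g.\tag{9}$$
For a small fixed $\delta>0$, define the truncated Racah sum
$$R(\theta)=r^{-1/2}\sum_{w\in W,\ |w|\le\delta}K(\theta,w).$$

**Lemma 2.** *If $\delta$ is small enough, then $\phi$ extends holomorphically to a complex neighborhood of $0$ on which, uniformly,*
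$$R\sim e^{\phi/h}(R_0+R_1h+\cdots),\qquad \phi=v_8-\tfrac14\sum_j\theta_j^2+O(|\theta|^3),\qquad R_0=(-64\det G)^{-1/4}.$$

*Proof.* Put $y=w-\frac14\sum\theta_j$. For $j=1,2,3$ put $\xi_j=\frac12(\theta_{j+3}-\theta_j)$ and $\zeta_j=-\frac12(\theta_j+\theta_{j+3})$. The $\alpha_f$ and the $\beta_g$ are, respectively,
$$\tfrac\pi4+y+\tfrac12(\pm\xi_1\pm\xi_2\pm\xi_3)\quad\text{and}\quad\tfrac\pi4-y+\tfrac12(\pm\zeta_1\pm\zeta_2\pm\zeta_3),\tag{10}$$
with an even number of minus signs in each bracket. Since $\Lambda''(\pi/4)=-1$ and $\Lambda''(\pi/2)=0$,
$$V=v_8-4y^2-\tfrac14\sum_j\theta_j^2+O(|(\theta,w)|^3).$$
Hence $V(\theta,\cdot)$ has a unique critical point $w^*(\theta)$ near $0$, holomorphic in $\theta$. By Lemma 1(b), it is the maximum point for small real $\theta$. So $\phi(\theta)=V(\theta,w^*(\theta))$, which proves the claims about $\phi$.

*The expansion.* Let $[w_-,w_+]$ be the union of the intervals of length $h$ centered at the summation points. Let $\Gamma_+$ and $\Gamma_-$ run from $w_-$ to $w_+$ along the upper and lower halves of the boundary of $[w_-,w_+]+i[-\delta,\delta]$. With $z$ regarded as a function of $w$, the residue theorem gives
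$$h\sum_wK-\int_{w_-}^{w_+}K\,dw=\sum_\pm\int_{\Gamma_\pm}\frac{K\,dw}{e^{\mp2\pi iz}-1}.$$
The factors $(e^{\mp2\pi iz}-1)^{-1}$ are $O(e^{-2\pi|\operatorname{Im}w|/h})$ on these paths. For small $\delta$, on the boundary of the square with vertices $\pm\delta\pm i\delta$,
$$\operatorname{Re}V(0,w)-2\pi|\operatorname{Im}w|\le v_8-4|w|^2+O(|w|^3)<v_8.$$
By continuity, the integrals over $\Gamma_\pm$ are exponentially smaller than $|e^{\phi(\theta)/h}|$ for all small complex $\theta$. So is the error made in moving $[w_-,w_+]$ to height $\operatorname{Im}w^*(\theta)$, since $V(0,\pm\delta)<v_8$. Now (F6) gives the expansion. As $r^{-1/2}h^{-1}\sqrt{2\pi h}=1$, its leading coefficient is $R_0=(\mathsf A\mathsf B)^{-1/4}(-V_{ww})^{-1/2}$, evaluated at $w^*$.

*The Gram determinant.* We have $V_w=\log(\mathsf B/\mathsf A)$. So at $w^*$ we have $\mathsf A=\mathsf B$ and $R_0^{-2}=\partial_w(\mathsf A-\mathsf B)$. Multiplying the sines of the angles (10) in pairs gives
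$$\begin{aligned}\mathsf A&=4\bigl[\cos(\xi_2+\xi_3)+\sin(2y+\xi_1)\bigr]\bigl[\cos(\xi_2-\xi_3)+\sin(2y-\xi_1)\bigr]\\&=-2\cos4y+2\sum\cos2\xi_j+8\sin2y\prod\cos\xi_j+8\cos2y\prod\sin\xi_j.\end{aligned}$$
The same expression in $(-y,\zeta)$ gives $\mathsf B$. Thus $\mathsf A-\mathsf B=8(U_1\sin2y+U_2\cos2y+U_3)$, where
$$U_1=\prod\cos\xi_j+\prod\cos\zeta_j,\quad U_2=\prod\sin\xi_j-\prod\sin\zeta_j,\quad U_3=\tfrac14\sum(\cos2\xi_j-\cos2\zeta_j).$$
Squaring the derivative at a zero gives $R_0^{-4}=256(U_1^2+U_2^2-U_3^2)$.

Put $c_j=\cos\theta_j$, and for $j\le3$ put $e_j=c_jc_{j+3}$ and $o_j=\sin\theta_j\sin\theta_{j+3}$. Then $\cos2\xi_j=e_j+o_j$ and $\cos2\zeta_j=e_j-o_j$. The half-angle and product formulas give
$$4U_1^2+4U_2^2=2+2\sum_{j<l}(e_je_l+o_jo_l)+\prod_{j\le3}(c_j+c_{j+3})+\prod_{j\le3}(c_j-c_{j+3}),$$
$$4U_3^2=\sum_{j\le3}(1-c_j^2-c_{j+3}^2+e_j^2)+2\sum_{j<l}o_jo_l.$$
Their difference is
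$$-1+\sum_{j\le6}c_j^2+2\sum_f\prod_{j\in f}c_j+2\sum_{j<l}e_je_l-\sum_{j\le3}e_j^2,$$
which is the Leibniz expansion of $-\det G$. ∎

Fix such a $\delta$. Then fix $\rho\in(0,\delta/2)$ so small that, on the polydisc $|\theta_j|\le3\rho$, Lemma 2 holds and $\operatorname{Re}\phi''\le-\frac14\mathrm{Id}$.

## 5. Reflection at half-integer colors

The condition $\theta_j\in h\mathbb Z$ says that $a_j\in\mathbb Z+\frac12$. The next lemma is the key step.

**Lemma 3.** *There is $\eta>0$ with the following property. If $\theta\in[-\rho,\rho]^6$ has $\theta_j\in h\mathbb Z$, and $\theta'$ is obtained by negating this one coordinate, then, uniformly,*
$$R(\theta)-R(\theta')=O(e^{(v_8-\eta)/h}).$$

*Proof.* By tetrahedral symmetry assume $j=1$. Exchanging $\theta$ and $\theta'$ if necessary, assume $\theta_1=nh$ with $n\ge0$. Then $a_1=r/2-1+n$. Put
$$E(A,A';B,B')=\frac{\sqrt{H(A+B)H(A+B')H(A'+B)H(A'+B')}}{H(A)H(A')H(B)H(B')}.$$
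All arguments of $H$ below are real and within $O(\delta r)$ of $r/8$ or $r/4$, so all its values are positive.

Suppose $A+A'+B+B'=r/2-1+n$. Apply (F5) with $X=-A$, $X'=-A'$ and $Y=B-n+1$, so that $Y-X-X'=r/2-B'$. Write $z^{\underline l}=\{z\}\cdots\{z-l+1\}=H(z)/H(z-l)$. Since $\{r/2-z\}=\{z\}$, we obtain
$$\sum_{l=0}^n\binom nl_hA^{\underline l}\,A'^{\,\underline l}\,B^{\underline{n-l}}\,B'^{\,\underline{n-l}}=(A+B)^{\underline n}(A'+B)^{\underline n}.$$
The left side is symmetric in $B$ and $B'$. So the right side also equals $(A+B')^{\underline n}(A'+B')^{\underline n}$, and hence equals the geometric mean of these two expressions. This says that
$$E(A,A';B,B')=\sum_{l=0}^n\binom nl_hE(A-l,A'-l;B-n+l,B'-n+l).\tag{11}$$

Negating $\theta_1$ raises $A_1,A_2$ by $n$, lowers $B_1,B_2$ by $n$, and fixes the other four. So (4) factors as
$$\begin{aligned}K(\theta,w)&=C\,E(A_3,A_4;B_1,B_2)\,E_2(w),&E_2(w)&=E(A_1,A_2;B_3,B_4),\\K(\theta',w)&=C\,E_1(w)\,E(A_1+n,A_2+n;B_3,B_4),&E_1(w)&=E(A_3,A_4;B_1-n,B_2-n).\end{aligned}$$
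Here $C$ is the product of the $H(A_f+B_g)^{1/2}$ with $f,g\le2$ or $f,g\ge3$. It is the same in both lines and does not depend on $w$.

We have $A_3+A_4+B_1+B_2=a_1$ and $A_1+A_2+B_3+B_4+2n=r-2-a_1+2n=a_1$. So (11) applies to the factor $E$ in each line. Raising $w$ by $h$ raises each $A_f$ by one and lowers each $B_g$ by one. After replacing $l$ by $n-l$ in the second line, we get
$$K(\theta,w)=C\sum_{l=0}^n\binom nl_hE_1(w-lh)E_2(w),\qquad K(\theta',w)=C\sum_{l=0}^n\binom nl_hE_1(w)E_2(w+lh).$$

The $l$th term of $K(\theta',w)$ is therefore the $l$th term of $K(\theta,w+lh)$, and $0\le lh\le\rho$. On summing over $w$, everything cancels in $R(\theta)-R(\theta')$ except terms within $\rho$ of the endpoints $\pm\delta$. All terms are positive, so
$$|R(\theta)-R(\theta')|\le\sum_{w\in W,\ \delta-\rho\le|w|\le\delta+\rho}K(\theta,w).$$
The claim follows from (9) and Lemma 1(b). ∎

## 6. Proof of the theorem

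For $x\in\mathbb C^k$ with $|x_j|\le3\rho$, put
$$F(x)=\prod_j\sin x_j\,e^{iP_jx_j^2/2h}\prod_bR(x^b),\qquad \Phi(x)=\sum_b\phi(x^b),$$
$$S(x)=\Phi(x)+\frac i2\sum_jP_jx_j^2-i\pi\sum_jx_j.$$
The function $\Phi$ is even in each variable, with $\Phi(0)=cv_8$ and $\operatorname{Re}\Phi''\le-\frac14\mathrm{Id}$.

Call a quantity *negligible* if it is $O(e^{(cv_8-\eta)/h})$ for some $\eta>0$ that depends on $N$ but not on $\mathbf p$. Write $\approx$ for equality up to a negligible quantity. Polynomial factors in $r$ do not affect this notion.

### Step 1. Restrict to central colors

Put $x_j=h(a_j+1)-\pi$. Even colors correspond to $x_j\in h(2\mathbb Z+\epsilon/2)$. Let $\rho_h$ be the largest element of $h(\mathbb Z+\frac14)$ below $\rho$, and put
$$L=h(2\mathbb Z+\epsilon/2)\cap[-\rho_h,\rho_h],\qquad L_0=h\mathbb Z\cap[-\rho_h,\rho_h].$$
Expand the Racah sums in (F1). By (5) and Lemma 1(b), the terms with some $|x_j|>\rho_h$, or with $|w|>\delta$ in some block, have a negligible sum.

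The signs of the remaining terms are given by (6). The $4c$ triples are glued in pairs, so the product of all the $\Delta_f$ has sign $(-1)^{\frac12\sum_{b,f}T_f}$. Since $\sum_fT_f=\sum_ja_j$ in each block, this cancels the factors $i^{-\sum a_j}$ and leaves $(-\epsilon)^c$. Moreover,
$$\tfrac h2a_j(a_j+2)=\frac{x_j^2}{2h}+\pi a_j+\pi\Bigl(1-\frac r4-\frac1r\Bigr),$$
and $(-1)^{\iota_ja_j/2}e^{\pi iP_ja_j}=1$ for even $a_j$. Hence
$$Z_r(M)\approx\Theta_r\Bigl(\frac2{\sqrt r}\Bigr)^k\sum_{x\in L^k}F(x),\qquad \Theta_r=\kappa_r^{-\sigma}(-\epsilon)^c(-1)^ke^{\pi i(1-r/4-1/r)\sum P_j}.\tag{12}$$

### Step 2. Subtract the half-integer colors

Let $x\in[-\rho,\rho]^k$ have $x_j\in L_0$, and let $x'$ be obtained by negating $x_j$. Apply Lemma 3 to the edges carrying component $j$, one at a time. Since $R=O(e^{v_8/h})$ on $[-\rho,\rho]^6$ and the sine is odd, $F(x)+F(x')\approx0$. Thus
$$\sum_{x_j\in L_0}F(x)\approx0,$$
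uniformly in the other real coordinates.

Let $\omega$ be the signed measure with mass $1$ at each point of $L$ and mass $-\frac12$ at each point of $L_0$. In the expansion of $\omega^{\otimes k}$, every term but one sums some variable over $L_0$. Therefore
$$\sum_{x\in L^k}F(x)\approx\int F\,d\omega^{\otimes k}.\tag{13}$$

### Step 3. Locate the critical point

By evenness, $\partial_j\Phi=-x_j\nu_j(x)$, where $\nu_j$ is the average of $-\partial_j^2\Phi$ as the $j$th coordinate runs from $0$ to $x_j$. So $\nu_j$ is holomorphic and $\operatorname{Re}\nu_j\ge\frac14$. The critical equations of $S$ are
$$x_j=\frac{\pi}{P_j+i\nu_j(x)}.$$
For large $P_0$, the right side defines a contraction of the polydisc $|x_j|\le\rho$. Its fixed point $x^*$ satisfies
$$x_j^*=O(|P_j|^{-1}),\qquad 0<s_j:=-\operatorname{Im}x_j^*=O(P_j^{-2}),\qquad S(x^*)=cv_8+O(P_0^{-1}),\tag{14}$$
with constants depending only on $N$.

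### Step 4. Evaluate one contour integral

Let $\Gamma_j$ be the positively oriented boundary of $[-\rho_h,\rho_h]+i[-s_j,s_j]$, and put
$$\chi(t)=\frac1{4ih}\Bigl[\cot\Bigl(\frac{\pi t}{2h}-\frac{\epsilon\pi}4\Bigr)-\cot\frac{\pi t}h\Bigr].$$
The residues of $2\pi i\chi$ inside $\Gamma_j$ are the masses of $\omega$. Hence
$$\int F\,d\omega^{\otimes k}=\oint_{\Gamma_1}\!\cdots\oint_{\Gamma_k}F(x)\prod_j\chi(x_j)\,dx.$$
The vertical sides stay at distance at least $h/4$ from the poles, so $\chi=O(1/h)$ there. On the horizontal sides the limiting constants of the two cotangents cancel, which is the purpose of Step 2. What remains is
$$\chi(t)=\frac{i\epsilon}{2h}\,e^{\pm i\pi t/h}\bigl(1+O(e^{-\pi|\operatorname{Im}t|/h})\bigr)\qquad\text{for }\pm\operatorname{Im}t\ge s_j/2.\tag{15}$$

By Lemma 2 and (14), on the whole contour
$$|F(x)|\le C\exp\Bigl(\frac{cv_8-\frac18|\operatorname{Re}x|^2+C/P_0}{h}\Bigr),$$
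with $C$ depending only on $N$. For large $P_0$, every piece on which some variable lies on a vertical side is therefore negligible.

There remain $2^k$ products of horizontal sides. In each, substitute $x_j\mapsto-x_j$ for the variables on upper sides. The signs from $dx_j$ and $\sin x_j$ cancel, and $\phi$ and $R_0$ are even in each variable. By Lemma 2 and (15), each piece becomes
$$\Bigl(\frac{i\epsilon}{2h}\Bigr)^k\int_I\psi_h\,e^{S/h}\,dx,\qquad I=\prod_j\bigl([-\rho_h,\rho_h]-is_j\bigr).$$
Each amplitude $\psi_h$ has a uniform expansion in powers of $h$ near $I$. They all have the same leading term $\psi_0=\prod_j\sin x_j\prod_bR_0(x^b)$.

The box $I$ contains $x^*$ in its interior, and $\operatorname{Re}S''=\operatorname{Re}\Phi''$ is negative definite on it. So (F6) applies. By (14), negligible quantities are exponentially smaller than $|e^{S(x^*)/h}|$ once $P_0$ is large enough in terms of $N$. Combining this with (12) and (13) gives
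$$Z_r(M)\sim\Theta_r(i\epsilon)^ke^{S(x^*)/h}(\mathcal A_0+\mathcal A_1h+\cdots),\qquad \mathcal A_0=\frac{2^k\psi_0(x^*)}{\sqrt{\det(-S''(x^*))}}\ne0.\tag{16}$$

### Step 5. Identify the geometry

For small positive $x$, Lemma 1(a) and the Schläfli formula give $\partial_j\Phi=-\ell_j/2$. By (F4) and analytic continuation, $v_j=2\partial_j\Phi+i\iota_jx_j$ for all small complex $x$. Consequently
$$2\partial_jS=p_ju_j+v_j-2\pi i,\qquad \frac\Psi i=2\Phi+\frac i2\sum_j\iota_j(x_j^2-\pi^2).\tag{17}$$
Thus $x^*$ solves the filling equations. For large $P_0$ it is small, so it gives the hyperbolic structure of $M$.

Substitute (17), $u_j=2ix_j^*$ and $v_j=2\pi i-2ip_jx_j^*$ into (2). For a suitable representative of $\operatorname{CS}(M)$, the result is
$$2S(x^*)=\operatorname{Vol}(M)+i\operatorname{CS}(M)+\frac{i\pi^2}2\sum_j\iota_j.$$
Since $\epsilon=i^{r-1}$, the prefactor $\Theta_r(i\epsilon)^ke^{S(x^*)/h}$ in (16) is a constant of modulus one times
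$$e^{\pi idr/4}\,e^{r(\operatorname{Vol}(M)+i\operatorname{CS}(M))/4\pi}\,e^{\pi i(3\sigma-\sum P_j)/r},\qquad d=\sigma+2(c+k)-\sum_jp_j.$$
Expanding the last factor in powers of $1/r$ gives an expansion of the form (1), with $|C_0|=|\mathcal A_0|$.

By (17), the Jacobian matrix in (3) is $-iS''$. Also $\sinh(u_j/2)=i\sin x_j$, and $|R_0|^2=\frac18|\det G|^{-1/2}$ by Lemma 2. Evaluating at $x^*$,
$$|\mathcal A_0|^2=\frac{2^{2k-3c}\prod_j|\sin x_j|^2}{|\det S''|\prod_b|\det G(x^b)|^{1/2}}=\frac1{|\mathcal T_M|}.$$
This proves (1), and with it the formulas for $|Z_r(M)|$ and $TV_r(M)$.

Finally, even colors $m_j$ on the cores replace $\sin x_j$ in $F$ by $\sin((m_j+1)x_j)$. This function is again entire, odd and bounded on $\mathbb R$, so Steps 1–4 apply unchanged. The leading coefficient is multiplied by
$$\prod_j\frac{\sin((m_j+1)x_j^*)}{\sin x_j^*}.$$
The $j$th core is homotopic to $\mu_j^{\pm1}$, so $g_j$ has eigenvalues $e^{ix_j^*}$ and $e^{-ix_j^*}$ up to a common sign. The product is therefore $\prod_j\operatorname{tr}\operatorname{Sym}^{m_j}(g_j)$. ∎

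## References

[BB] X. Bao and F. Bonahon, *Hyperideal polyhedra in hyperbolic 3-space*, Bull. Soc. Math. France 130 (2002).

[BDKY] G. Belletti, R. Detcherry, E. Kalfagianni and T. Yang, *Growth of quantum 6j-symbols and applications to the Volume Conjecture*, J. Differential Geom. 120 (2022); arXiv:1807.03327.

[C] F. Costantino, *6j-symbols, hyperbolic structures and the volume conjecture*, Geom. Topol. 11 (2007).

[CM] Q. Chen and J. Murakami, *Asymptotics of quantum 6j symbols*, arXiv:1706.04887.

[CY] Q. Chen and T. Yang, *Volume conjectures for the Reshetikhin–Turaev and the Turaev–Viro invariants*, Quantum Topol. 9 (2018).

[GR] G. Gasper and M. Rahman, *Basic Hypergeometric Series*, 2nd ed., Cambridge University Press, 2004.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, 2nd ed., Springer, 1990.

[MWY] Y. Meng, B. Wu and Y. Yang, *On the Chen–Yang Volume Conjecture for one-edge 3-manifolds with geodesic boundary*, arXiv:2611.39989.

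[MWYY] Y. Meng, B. Wu, T. Yang and Y. Yang, *On the Volume Conjectures for Dehn-filled 3-manifolds along fundamental shadow link complements with big volume*, arXiv:2611.08517.

[NZ] W. Neumann and D. Zagier, *Volumes of hyperbolic three-manifolds*, Topology 24 (1985).

[O] T. Ohtsuki, *On the asymptotic expansion of the quantum SU(2) invariant at $q=\exp(4\pi\sqrt{-1}/N)$ for closed hyperbolic 3-manifolds obtained by integral surgery along the figure-eight knot*, Algebr. Geom. Topol. 18 (2018).

[PW] T. Pandey and K. H. Wong, *On the asymptotic expansion for the relative Reshetikhin–Turaev invariants of fundamental shadow link pairs*, arXiv:2105.08805.

[S] C. Shen, *The Chen–Yang volume conjecture for long integral fillings of fundamental shadow links*, arXiv:2609.11839.

[T] W. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, §5.8.

[WY1] K. H. Wong and T. Yang, *Relative Reshetikhin–Turaev invariants, hyperbolic cone metrics and discrete Fourier transforms I*, Comm. Math. Phys. 400 (2023); arXiv:2008.05045.

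[WY2] K. H. Wong and T. Yang, *Adjoint twisted Reidemeister torsion and Gram matrices*, Adv. Math. 438 (2024); arXiv:2103.04254.

[WY3] K. H. Wong and T. Yang, *On the volume conjecture for hyperbolic Dehn-filled 3-manifolds along the figure-eight knot*, Quantum Topol. 16 (2025).

[Y] T. Yoshida, *The η-invariant of hyperbolic 3-manifolds*, Invent. Math. 81 (1985).
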